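\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Counting $t$-Stack-Sortable Permutations]{Counting $t$-Stack-Sortable Permutations in Subexponential Time, Uniformly in $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W_t(n)$ be the number of permutations of $\{1,\ldots,n\}$ that are sorted by $t$ applications of West's stack-sorting map. Defant showed how to compute $W_3(n)$ in polynomial time. We give a deterministic algorithm that computes $W_t(n)$ for every $t$ in time $2^{O(n/\sqrt{\log n})}$ and polynomial space. The implied constants are absolute, so $t$ may grow with $n$. The algorithm also counts these permutations by descents and peaks.

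We encode $t$-stack-sortable permutations as closed walks on compositions and cut each walk into blocks. A ``deposit lemma'' shows that, once a small amount of coarse data is fixed, the blocks exchange at most $n$ bits in total, however large $t$ is. This expresses $W_t(n)$ as a subexponential sum of contractions of tensor networks with at most $n$ edges. We evaluate these with the contraction algorithm from the recent refutation of the Exponential Time Hypothesis. We also prove a slightly weaker contraction bound directly, which gives the running time $2^{n/(\log n)^{1/2-o(1)}}$ independently of that work.
\end{abstract}

\maketitle

\section{Introduction}\label{Sec:Intro}

\subsection{The Stack-Sorting Map}
Write $[n]=\{1,\ldots,n\}$, and let $S_n$ be the set of permutations $\pi=\pi_1\cdots\pi_n$ of $[n]$. An index $i$ is a \emph{descent} of $\pi$ if $\pi_i>\pi_{i+1}$ and a \emph{peak} if $\pi_{i-1}<\pi_i>\pi_{i+1}$.

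West's \emph{stack-sorting map} $s$ \cite{West} reads a permutation from left to right. Before an entry is pushed onto the stack, all smaller entries in the stack are popped to the output. When the input is exhausted, the stack is emptied. The output is $s(\pi)$. For example, $s(35241)=32145$.

\begin{definition}
A permutation $\pi\in S_n$ is \emph{$t$-stack-sortable} if $s^t(\pi)=12\cdots n$. We write $\mathcal W_t(n)$ for the set of these permutations, $W_t(n)$ for their number, and $W_t(n,k,p)$ for the number of them with $k$ descents and $p$ peaks.
\end{definition}

We have $W_t(n)=n!$ for $t\geq n-1$. At the other end of the range there are two classical formulas, due to Knuth and Zeilberger, respectively.

\begin{theorem}[\!\!\cite{Knuth,Zeilberger}]
For $n\geq 1$,
\[W_1(n)=\frac{1}{n+1}\binom{2n}{n}\quad\text{and}\quad W_2(n)=\frac{2}{(n+1)(2n+1)}\binom{3n}{n}.\]
\end{theorem}

Defant treated the next case with a recurrence derived from his decomposition lemma.

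\begin{theorem}[\!\!\cite{Defant}]\label{Thm:Defant}
The numbers $W_3(n)$ and $W_3(n,k,p)$ can be computed in time polynomial in $n$.
\end{theorem}

Defant, Elvey Price, and Guttmann \cite{DEG} turned this recurrence into a functional equation and computed $W_3(n)$ for $n\leq 1000$. For general $t$, Zhang recently counted a special subfamily by means of ``stack-sorting tableaux.''

\begin{theorem}[\!\!\cite{Zhang}]
For each fixed $t$, the number of permutations in $\mathcal W_t(n)$ that end in $1$ can be computed in time polynomial in $n$.
\end{theorem}

The degree of Zhang's polynomial grows linearly with $t$. For the unrestricted count, we know of no published algorithm that runs in time $2^{o(n)}$ for any fixed $t\geq 4$. Listing the permutations is expensive, and it becomes more so as $t$ grows, since direct sums of elements of $S_{t+1}$ give
\begin{equation}\label{Eq:Lower}
W_t(n)\geq\big((t+1)!\big)^{\lfloor n/(t+1)\rfloor}.
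\end{equation}

\subsection{Summary of Main Results}
Our main theorem covers every number of passes at once. Running times are measured in bit operations.

\begin{theorem}\label{Thm:Main}
There is a deterministic algorithm that, given $n\geq 2$, computes the numbers $W_t(n)$ and $W_t(n,k,p)$ for all $t,k,p$ in time
\[2^{O(n/\sqrt{\log n})}\]
and space $n^{O(1)}$. The implied constants are absolute.
\end{theorem}

In particular, the exact distribution of the number of passes needed to sort a uniformly random element of $S_n$ can be computed in subexponential time. Theorem~\ref{Thm:Main} does not give polynomial time. That problem remains open for each fixed $t\geq 4$, and Theorem~\ref{Thm:Defant} remains the better result when $t=3$. Our bound is asymptotic, and we have not used the algorithm to produce new terms.

The algorithm has one outside ingredient. In October 2026, preprints of OpenAI \cite{OpenAI} and of Anthropic (see \cite{Ring} for a proof following the latter) refuted the Exponential Time Hypothesis. The first of these shows that a tensor network with $N$ Boolean edges and moderate degrees can be contracted in time $2^{O(N/\sqrt{\log N})}$. Strassle and Subercaseaux \cite{SS} used this to simulate nondeterministic Turing machines. These results do not imply Theorem~\ref{Thm:Main} through a direct encoding. Any system of Boolean constraints with one solution per element of $\mathcal W_t(n)$ has at least $\log_2W_t(n)$ variables. By \eqref{Eq:Lower}, this has order $n\log n$ when $t$ is a positive power of $n$, and the resulting time bound is worse than exponential. Our contribution is a reduction to networks with at most $n$ edges for every $t$.

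In Section~\ref{Sec:Histories}, we give a bijection between $\mathcal W_t(n)$ and certain closed walks on compositions. In Section~\ref{Sec:Deposit}, we prove the deposit lemma, which is the reason our bounds do not depend on $t$. Section~\ref{Sec:Formula} uses it to derive a formula for $W_t(n,k,p)$, and Section~\ref{Sec:Algorithm} deduces Theorem~\ref{Thm:Main}. Because \cite{OpenAI} is very recent, Section~\ref{Sec:Direct} gives a complete proof of a slightly weaker contraction bound. With that bound in place of the cited one, we obtain Theorem~\ref{Thm:Main} with an extra factor of $(\log\log n)^{5/2}$ in the exponent. Section~\ref{Sec:Open} lists some open problems.

\section{Sorting Histories}\label{Sec:Histories}

Fix $t\geq 1$, and place $t$ stacks in series. To \emph{feed} an entry $x$ to stack $j$, we pop all entries smaller than $x$ from that stack and then push $x$. Each popped entry is immediately fed to stack $j+1$, or appended to the output if $j=t$. To process $\pi\in S_n$, we feed $\pi_1,\ldots,\pi_n$ to stack $1$ and then empty stacks $1,\ldots,t$ in this order, passing on the popped entries in the same way. Stack $j$ receives $s^{j-1}(\pi)$ and emits $s^j(\pi)$, so the output is $s^t(\pi)$.

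Suppose a stack is fed an increasing sequence whose last term is $x$. It then emits, in increasing order, all entries smaller than $x$ that it held or received, and it is left with $x$ on top. It follows by induction on $j$ that stack $j$ emits an increasing sequence during the emptying phase. Thus the entries still in the machine after $\pi_n$ has been fed are output in increasing order. The same observation describes the effect of feeding one entry.

\begin{lemma}\label{Lem:Cascade}
Suppose the stacks hold the sets $C_1,\ldots,C_t$, and feed a new entry $x_0$ to stack $1$. For $i=1,2,\ldots$, let $x_i$ be the largest element of $C_1\cup\cdots\cup C_{\min\{i,t\}}$ that is smaller than $x_{i-1}$. Let $x_m$ be the last term that exists, and put $r=\min\{m+1,t\}$. Then the old entries that move are exactly $x_1,\ldots,x_m$. The entries $x_0,\ldots,x_{r-1}$ end on top of stacks $1,\ldots,r$, and $x_m,\ldots,x_r$ are output in this order (nothing is output if $r=m+1$). For $j\leq r$, the entries that leave $C_j$ are those smaller than $x_{j-1}$.
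\end{lemma}

\begin{proof}
By induction on $j\leq r$, stack $j$ is fed an increasing sequence ending in $x_{j-1}$, and it emits
\[F_j=\{y\in C_1\cup\cdots\cup C_j:y<x_{j-1}\}\]
in increasing order. If $r=m+1$, then $F_r$ is empty and the process stops. Otherwise $r=t$, and $F_t=\{x_t,\ldots,x_m\}$ is output. Every entry that moves is either output or left on top of one of the first $r$ stacks, so no other entry moves.
\end{proof}

We draw a composition $\alpha=(\alpha_1,\alpha_2,\ldots)$ as a left-justified diagram whose $i^\text{th}$ row from the top has $\alpha_i$ cells. Column $j$ consists of the $j^\text{th}$ cells of the rows of length at least $j$, so a column may have gaps. For $r,j\in[t]$, we define two operations.
\begin{itemize}
\item The letter $U_r$ adds a row of length $r$ at the bottom.
\item The letter $D_j$ deletes the lowest cell of column $j$. It is \emph{applicable} only if this cell exists and is the last cell of its row. A row that becomes empty is discarded.
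\end{itemize}
Words in these letters act from left to right.

\begin{definition}\label{Def:History}
A \emph{round} is a word $D_{c_m}\cdots D_{c_2}D_{c_1}U_r$ with $m\geq 0$, $r=\min\{m+1,t\}$, and $c_i\leq\min\{i,t\}$ for all $i\in[m]$. A \emph{history} of size $n$ is a concatenation of $n$ rounds and a final word in the letters $D_j$ that can be applied, letter by letter, to the empty composition and ends at the empty composition.
\end{definition}

We can \emph{run} a history on a list of distinct symbols $\pi_1,\ldots,\pi_n$, keeping one symbol in each cell. In the $d^\text{th}$ round, let $x_m,\ldots,x_1$ be the symbols of the deleted cells in order of deletion, and let $x_0=\pi_d$. We fill the new row with $x_0,\ldots,x_{r-1}$ from left to right and output $x_m,\ldots,x_r$. After the last round, each deleted symbol is output at once. Every symbol is output exactly once, and no diagram in a history has more than $n$ cells.

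A filling of a diagram by numbers is \emph{decreasing} if its rows decrease from left to right and its columns decrease from top to bottom. The decreasing fillings in the next proof are, in different language, the first $t$ columns of Zhang's stack-sorting tableaux \cite{Zhang}. Recording the moves of stacks in series by a word is an older idea; see \cite{BonaWords}, where it is used to bound $W_3(n)$. What we need is an exact description of the words that occur.

\begin{theorem}\label{Thm:Bijection}
There is a bijection between $\mathcal W_t(n)$ and the set of histories of size $n$. Under this bijection, descents correspond to factors $UU$ and peaks correspond to factors $DUU$, with subscripts ignored.
\end{theorem}

\begin{proof}
Given $\pi\in S_n$, we define a word $H(\pi)$. Each time an entry of $\pi$ is fed to the machine, we write the round $D_{c_m}\cdots D_{c_1}U_r$, where $c_i$ is the stack that held the entry $x_i$ of Lemma~\ref{Lem:Cascade}. At the end, we go through the remaining entries in increasing order and write $D_j$ for an entry in stack $j$.

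We claim that $H(\pi)$ is a history, and that after each round its run on $\pi$ has a decreasing filling whose $j^\text{th}$ column holds the contents of stack $j$. Suppose this is so before some round, and consider a moving entry $x_i$ in column $j$. Then $j\leq\min\{i,t\}\leq r$. The entries below $x_i$ in its column are smaller than $x_i$, so they also move. If $x_i$ has a right neighbor $y$, then $j+1\leq r$ and $y<x_i\leq x_j$, so $y$ also moves. Deleting the moving entries in increasing order therefore uses only applicable letters. By Lemma~\ref{Lem:Cascade}, adding the new row gives a decreasing filling that again represents the stacks. The final deletions are applicable because the smallest entry of a decreasing filling is last in its row and lowest in its column. This proves the claim, and it shows that the run of $H(\pi)$ on $\pi$ outputs $s^t(\pi)$.

For a history $w$, let $\Pi(w)$ be the unique $\pi\in S_n$ on which the run of $w$ outputs $12\cdots n$. We have just seen that $\Pi(H(\pi))=\pi$ for $\pi\in\mathcal W_t(n)$. It remains to prove that $H(\Pi(w))=w$, which also implies $\Pi(w)\in\mathcal W_t(n)$.

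Run $w$ on $\Pi(w)$. We show by backward induction that the filling after each round is decreasing. This holds after the last round, since the remaining entries are then deleted in increasing order by applicable letters. Suppose it holds after the round $D_{c_m}\cdots D_{c_1}U_r$. The new row is decreasing, and $x_m,\ldots,x_r$ are output in this order before $x_{r-1}$ is. Hence
\begin{equation}\label{Eq:Chain}
x_0>x_1>\cdots>x_m.
\end{equation}
Since the columns are decreasing after the round, we also have
\begin{equation}\label{Eq:Stay}
y>x_{j-1}\quad\text{whenever $j\leq r$ and $y$ stays in column $j$ throughout the round.}
\end{equation}
Now take entries $y,y'$ of the filling before the round, with $y'$ to the right of $y$ in the same row or below $y$ in the same column. If $y$ is deleted in this round, then $y'$ is deleted before it, so $y>y'$ by \eqref{Eq:Chain}. If neither is deleted, then $y>y'$ by the induction hypothesis. In the remaining case, $y'=x_i$ for some $i\geq 1$, and $y$ stays in a column $j\leq c_i\leq\min\{i,r\}$. Then $y>x_{j-1}>x_i$. This completes the induction.

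Thus \eqref{Eq:Chain} and \eqref{Eq:Stay} hold in every round. For $1\leq i\leq m+1$, they show that every entry that stays in one of the first $\min\{i,t\}$ columns is larger than $x_{i-1}$. Since $c_i\leq\min\{i,t\}$ for $i\leq m$, the entry $x_i$ is the largest entry smaller than $x_{i-1}$ in those columns before the round. For $i=m+1$, there is no such entry. So $x_0,\ldots,x_m$ is the sequence of Lemma~\ref{Lem:Cascade}. By forward induction, the machine follows the run of $w$ round by round. The final deletions occur in increasing order, so $H(\Pi(w))=w$.

Finally, the first round has $m=0$. For $d\geq 2$, the entry $\pi_{d-1}$ is on top of stack $1$ when $\pi_d$ arrives, so the $d^\text{th}$ round has $m=0$ if and only if $\pi_{d-1}>\pi_d$. The statements about descents and peaks follow.
\end{proof}

\begin{example}
For $t=2$, the history of $35241$ is
\[U_1\cdot D_1U_2\cdot U_1\cdot D_1U_2\cdot U_1\cdot D_1D_2D_2D_1D_1.\]
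The compositions after the five rounds are $(1)$, $(2)$, $(2,1)$, $(2,2)$, and $(2,2,1)$. The last one is filled with the rows $53$, $42$, and $1$.
\end{example}

\section{The Deposit Lemma}\label{Sec:Deposit}

A history can be long. When $t=n$, the $d^\text{th}$ round of the history of $12\cdots n$ is $D_{d-1}\cdots D_1U_d$, so $\binom{n+1}{2}$ cells are created in all. We now show that the information one part of a history passes to later parts is much smaller.

\begin{definition}
Let $v$ be a factor of a history, at a specified position. The \emph{deposit} of $v$ is the composition formed by the rows created during $v$, as they stand at the end of $v$. A cell of a composition is \emph{inner} if it is not the highest cell of its column in that composition.
\end{definition}

Whether a cell of a deposit is inner is always decided within the deposit, without regard to older rows.

\begin{lemma}[Deposit Lemma]\label{Lem:Deposit}
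The number of inner cells in the deposit of $v$ is at most the number of letters $U$ in $v$.
\end{lemma}

\begin{proof}
Run the history on distinct symbols. A symbol that is deleted and put back moves strictly to the right, since $x_i$ goes from column $c_i\leq i$ to column $i+1$.

Consider an inner cell of the deposit, say in column $j$. It lies below a row $R$ that was created during $v$ and still has length at least $j$ at the end of $v$. Rows never grow, and a deletion always takes the lowest cell of a column. So from the creation of $R$ to the end of $v$, no cell in the first $j$ columns is deleted from $R$ or from a row above $R$.

Immediately after its creation, $R$ is the bottom row. The symbols then in the first $j$ columns stay in place until the end of $v$. The symbols then in later columns, or already output, can never enter column $j$. Hence the symbol in our inner cell was introduced by a letter $U$ of $v$ after the one that created $R$. Distinct cells hold distinct symbols, and each letter $U$ introduces one symbol.
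\end{proof}

We next show that the inner cells carry all the information needed for later deletions, at one bit per cell. Let $\beta$ be a composition with parts at most $t$, and let $h(\beta)=(h_1,\ldots,h_t)$ list the numbers of cells in its columns. This is a partition. We pad partitions with zeros, so $h_{t+1}=0$. Write $(j,i)$ for the $i^\text{th}$ cell from the top in column $j$. Let $\lambda_\beta(j,i)$ be the number of cells of column $j+1$ in rows strictly above $(j,i)$, and set $\lambda_\beta(j,0)=0$. For $1\leq i\leq h_j$, put
\[\eps_\beta(j,i)=\lambda_\beta(j,i)-\lambda_\beta(j,i-1).\]
Then $\eps_\beta(j,1)=0$. For $i\geq 2$, the number $\eps_\beta(j,i)$ is $1$ if the cell $(j,i-1)$ has a right neighbor and is $0$ otherwise. In particular,
\begin{equation}\label{Eq:Lambda}
\lambda_\beta(j,i)\leq\max\{i-1,0\},\quad\text{with equality if }h_j=h_{j+1}.
\end{equation}

\begin{lemma}\label{Lem:Delete}
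Suppose a sequence of applicable deletions reduces $\beta$ to a composition with column lengths $g_1,\ldots,g_t$. The remaining cells are the cells $(j,i)$ with $i\leq g_j$. If $g_j>0$, then the cell $(j,g_j)$ is now last in its row if and only if $g_{j+1}\leq\lambda_\beta(j,g_j)$.
\end{lemma}

\begin{proof}
The first statement holds because each column is deleted from the bottom. Every remaining cell of column $j+1$ has a left neighbor, so it lies in or above the row of $(j,g_j)$. Hence $(j,g_j)$ is last in its row exactly when the first $g_{j+1}$ cells of column $j+1$ all lie strictly above it.
\end{proof}

\section{A Formula for $W_t(n,k,p)$}\label{Sec:Formula}

Fix $n,t,k,p$. We may assume $t,k,p\leq n$. Put $b=\lceil n^{4/5}\rceil$. We will cut each history into blocks and classify histories by coarse data at the cuts. This step is in the spirit of the block-respecting simulations of Hopcroft, Paul, and Valiant \cite{HPV}.

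The conditions on a history that do not involve the diagram can be checked by a small automaton. A word $D_{d_1}\cdots D_{d_m}U_r$ is a round if and only if $r=\min\{m+1,t\}$ and $d_i+i\leq m+1$ for all $i$. To check this, it suffices to store the length of the current run of letters $D$ and the maximum of $d_i+i$ over that run. A history has at most $n$ consecutive letters $D$. We therefore have a deterministic automaton $\mathcal A$ with $n^{O(1)}$ states, constructible in polynomial time, that accepts exactly the words with the following properties: the word consists of $n$ rounds followed by letters $D$, it has at most $n$ consecutive letters $D$, and it has $k$ factors $UU$ and $p$ factors $DUU$. By Theorem~\ref{Thm:Bijection}, $W_t(n,k,p)$ is the number of histories accepted by $\mathcal A$.

Let $w$ be such a history. We factor it into \emph{blocks} as $w=v_1\cdots v_q$, working from left to right. Suppose $v_1,\ldots,v_{c-1}$ have been chosen, with deposits $\beta^1,\ldots,\beta^{c-1}$. The \emph{load} of a prefix of the rest of $w$ is the number of its letters that are either letters $U$ or deletions of inner cells of $\beta^1,\ldots,\beta^{c-1}$. Let $v_c$ be the shortest prefix of load $b$. If there is none, let $v_c$ be the whole remaining word, which may be empty, and put $q=c$. By the deposit lemma, the deposits have at most $n$ inner cells in total. The loads therefore sum to at most $2n$, so $q\leq 2n/b+1$.

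Let $\sigma_c$ be the state of $\mathcal A$ after $v_1\cdots v_c$. For $a\leq c$, let $h^{a,c}$ list the column lengths of what remains of $\beta^a$ after $v_c$, and put $\ell^{a,c}_j=\lambda_{\beta^a}(j,h^{a,c}_j)$. We call this data the \emph{outline of $w$}. The next definition records its relevant properties.

\begin{definition}\label{Def:Outline}
An \emph{outline} $\Omega$ consists of a positive integer $q\leq 2n/b+1$, states $\sigma_0,\ldots,\sigma_q$ of $\mathcal A$, and vectors $h^{a,c},\ell^{a,c}\in\{0,\ldots,n\}^t$ for $1\leq a\leq c\leq q$, subject to the following conditions.
\begin{enumerate}[(1)]
\item The state $\sigma_0$ is initial and $\sigma_q$ is accepting.
\item Each $h^{a,c}$ is a partition of size at most $n$, and $h^{a,a}\geq h^{a,a+1}\geq\cdots\geq h^{a,q}=0$ coordinatewise.
\item If $h^{a,a}_j=h^{a,a}_{j+1}$, then $\ell^{a,c}_j=\max\{h^{a,c}_j-1,0\}$.
\item The following multigraph $G_\Omega$ has at most $n$ edges and maximum degree at most $b$. Its vertex set is $[q]$, and its edge set is
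\[E_\Omega=\{(a,j,i):a\in[q],\ j\in[t],\ 2\leq i\leq h^{a,a}_j\}.\]
The edge $(a,j,i)$ joins $a$ to the unique $c>a$ with $h^{a,c}_j<i\leq h^{a,c-1}_j$.
\end{enumerate}
\end{definition}

The outline of $w$ satisfies these conditions. Indeed, (1) and (2) are immediate, and (3) follows from \eqref{Eq:Lambda}. The edges in (4) are the inner cells of the deposits, each joining the block that creates it to the block that deletes it. By the deposit lemma, there are at most $n$ edges, and the degree of $c$ is at most the load of $v_c$.

We now define a test that checks a single block using only the outline and the bits on the edges at that block. Fix an outline $\Omega$, a function $\eps\colon E_\Omega\to\{0,1\}$, and $c\in[q]$. We set $\eps(a,j,1)=0$. The \emph{$c^\text{th}$ test} reads a word while maintaining a composition $\gamma$, partitions $g^a$ for $a<c$, a state of $\mathcal A$, and a load. Initially $\gamma$ is empty, $g^a=h^{a,c-1}$, the state is $\sigma_{c-1}$, and the load is $0$. Before each letter, the test requires the load to be less than $b$. It then updates the state and proceeds as follows.
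\begin{enumerate}[(a)]
\item For $U_r$, it appends $r$ to $\gamma$ and adds $1$ to the load.
\item For $D_j$, if column $j$ of $\gamma$ is nonempty, it requires $D_j$ to be applicable to $\gamma$ and applies it.
\item For $D_j$, if column $j$ of $\gamma$ is empty, it requires $g^a_j>0$ for some $a<c$. It takes the largest such $a$, puts $i=g^a_j$, and requires
\begin{equation}\label{Eq:Test}
i>h^{a,c}_j,\qquad g^a_{j+1}<i,\qquad g^a_{j+1}\leq\ell^{a,c}_j+\sum_{i'=h^{a,c}_j+1}^{i}\eps(a,j,i').
\end{equation}
It then subtracts $1$ from $g^a_j$. If $i\geq 2$, it adds $1$ to the load.
\end{enumerate}
At the end of the word, it makes two more requirements.
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item The state is $\sigma_c$, and $g^a=h^{a,c}$ for all $a<c$. The load equals $b$ if $c<q$ and is less than $b$ if $c=q$.
\item We have $h(\gamma)=h^{c,c}$. Moreover, $\eps_\gamma(j,i)=\eps(c,j,i)$ for all inner cells $(j,i)$ of $\gamma$, and $\lambda_\gamma(j,h^{c,c'}_j)=\ell^{c,c'}_j$ for all $j\in[t]$ and $c\leq c'\leq q$.
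\end{enumerate}
Let $T^\Omega_c(\eps)$ be the number of words that meet all these requirements. It depends only on the values of $\eps$ on the edges of $G_\Omega$ incident to $c$.

\begin{theorem}\label{Thm:Formula}
We have
\begin{equation}\label{Eq:Formula}
W_t(n,k,p)=\sum_{\Omega}\ \sum_{\eps\colon E_\Omega\to\{0,1\}}\ \prod_{c=1}^qT^\Omega_c(\eps),
\end{equation}
where $\Omega$ ranges over all outlines. The outlines can be listed in time $2^{O(n^{9/10}\log n)}$, and each value $T^\Omega_c(\eps)$ can be computed in time $2^{O(n^{4/5}\log^2n)}$. Both computations use polynomial space, and all implied constants are absolute.
\end{theorem}

\begin{proof}
We begin by showing that the tests follow the true diagram. Suppose $\beta^1,\ldots,\beta^{c-1}$ are compositions such that each $\beta^a$ satisfies requirement (e) of the $a^\text{th}$ test. Suppose also that the current diagram consists, from top to bottom, of the remains of the $\beta^a$ with column lengths $g^a$, followed by $\gamma$. Rules (a) and (b) clearly describe the action of the letter on this diagram. In case (c), the lowest cell of column $j$ is the cell $(j,i)$ of $\beta^a$. If $i>h^{a,c}_j$, then the right-hand side of the last inequality in \eqref{Eq:Test} telescopes to $\lambda_{\beta^a}(j,i)$, which is less than $i$ by \eqref{Eq:Lambda}. By Lemma~\ref{Lem:Delete}, the last two inequalities in \eqref{Eq:Test} then hold exactly when $D_j$ is applicable. In each case, the updated data describe the updated diagram, and the load is counted as in the definition of the blocks.

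The right-hand side of \eqref{Eq:Formula} counts tuples $(\Omega,\eps,v_1,\ldots,v_q)$ in which each $v_c$ passes the $c^\text{th}$ test. A history accepted by $\mathcal A$ gives such a tuple: take its outline, its blocks, and $\eps(a,j,i)=\eps_{\beta^a}(j,i)$. Here the first inequality in \eqref{Eq:Test} holds because $h^{a,c}_j$ cells remain in column $j$ of $\beta^a$ after $v_c$. The other requirements follow from the definitions and the previous paragraph.

Conversely, take such a tuple, and let $\beta^c$ be the final value of $\gamma$ in the $c^\text{th}$ test. By induction on $c$, the word $v_1\cdots v_c$ can be applied to the empty composition, the deposit of $v_c$ is $\beta^c$, and for $a\leq c$ the remains of $\beta^a$ have column lengths $h^{a,c}$. Since $h^{a,q}=0$ and $\sigma_q$ is accepting, $w=v_1\cdots v_q$ is a history accepted by $\mathcal A$. The requirements on the load say that $v_1,\ldots,v_q$ are its blocks. Requirements (d) and (e) say that $\Omega$ is its outline and that $\eps(a,j,i)=\eps_{\beta^a}(j,i)$. The two constructions are inverse to each other, which proves \eqref{Eq:Formula}.

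A partition $h$ of size at most $n$ has at most $\sqrt{2n}$ indices $j$ with $h_j>h_{j+1}$, so it can be described with $O(\sqrt n\log n)$ bits. By condition (3), the same number of bits then describes each $\ell^{a,c}$. An outline therefore has a canonical description with $O(q^2\sqrt n\log n)=O(n^{9/10}\log n)$ bits. The conditions in Definition~\ref{Def:Outline} can be checked in polynomial time, so we can list the outlines by trying all descriptions.

During a test, $\gamma$ has at most $b$ parts, and the middle inequality in \eqref{Eq:Test} ensures that each $g^a$ remains a partition. A configuration of the test thus takes $O(b\log n+q\sqrt n\log n)=O(n^{4/5}\log n)$ bits. A word that passes has length at most $b+bt+qn=n^{O(1)}$. As in Savitch's theorem \cite{Savitch}, we count the words of a given length that lead from one configuration to another by summing over the middle configuration and recursing on both halves. The recursion has depth $O(\log n)$, and all the counts have $n^{O(1)}$ digits. This gives the stated time and space bounds.
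\end{proof}

\section{The Algorithm}\label{Sec:Algorithm}

A \emph{tensor network} is a loopless multigraph $(V,E)$ in which each vertex $v$ has an integer-valued function $T_v$ of the bits on its incident edges. Its \emph{contraction} is
\[Z=\sum_{\eps\colon E\to\{0,1\}}\ \prod_{v\in V}T_v(\eps).\]
Each inner sum in \eqref{Eq:Formula} has this form. We use the following special case of \cite[Theorem~D.1]{OpenAI}; see also \cite{SS}.

\begin{theorem}[\!\!\cite{OpenAI}]\label{Thm:Contraction}
Consider bipartite tensor networks with $O(N)$ vertices and edges, maximum degree at most $\lceil N^{9/10}\rceil$, and vertex functions with values in $\{0,1\}$. Suppose each network has a description of length $N^{O(1)}$ from which a fixed algorithm evaluates any vertex function in time $2^{O(N^{9/10})}$ and space $N^{O(1)}$. Then the contraction can be computed deterministically in time $2^{O(N/\sqrt{\log N})}$ and space $N^{O(1)}$.
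\end{theorem}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
We may assume $n$ is large. Only the polynomially many triples with $t,k,p\leq n$ need to be considered, so we fix one. The product of the first $n$ primes exceeds $n!$. By the Chinese remainder theorem, it suffices to compute $W_t(n,k,p)$ modulo each of these primes. Let $P$ be one of them, and put $d=\lceil\log_2P\rceil=O(\log n)$.

For each outline $\Omega$, we modify $G_\Omega$ as follows. Subdivide every edge by a vertex whose function is $1$ if its two bits agree and $0$ otherwise. Join each $c\in[q]$ by $d$ parallel edges to a new vertex with constant function $1$, and read the bits on these edges as an integer $y_c\in\{0,\ldots,2^d-1\}$. Let the function at $c$ be $1$ if $y_c$ is less than the least nonnegative residue of $T^\Omega_c(\eps)$ modulo $P$, and $0$ otherwise. Summing over the $y_c$ shows that the contraction is congruent modulo $P$ to the term of \eqref{Eq:Formula} indexed by $\Omega$.

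The new network is bipartite, with $[q]$ as one side. It has $O(n)$ vertices and edges, and its maximum degree is at most $b+d\leq n^{9/10}$. By Theorem~\ref{Thm:Formula}, its vertex functions can be evaluated in time $2^{O(n^{9/10})}$ and polynomial space. Theorem~\ref{Thm:Contraction} therefore applies with $N=n$. Treating the outlines one at a time uses polynomial space and total time
\[2^{O(n^{9/10}\log n)}\cdot 2^{O(n/\sqrt{\log n})}=2^{O(n/\sqrt{\log n})}.\qedhere\]
\end{proof}

\begin{remark}\label{Rem:DescentSet}
The automaton $\mathcal A$ can also check exactly which rounds have $m=0$. The same bounds therefore hold for counting the $t$-stack-sortable permutations in $S_n$ with a prescribed descent set.
\end{remark}

\section{A Direct Proof of a Contraction Bound}\label{Sec:Direct}

The following proposition is weaker than the result of \cite{OpenAI}, and we claim no novelty for it. We include a proof so that the subexponential running time can be verified from this article alone. The second step adapts the interpolation argument that Alman and Williams \cite{AW} used to show that Walsh--Hadamard matrices are not rigid.

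\begin{proposition}\label{Prop:Direct}
Suppose a tensor network has at most $N$ edges, at most $N^{9/10}$ vertices, and maximum degree at most $N^{9/10}$. Suppose the values of its vertex functions have $N^{O(1)}$ digits and can be computed in time $2^{O(N^{9/10})}$ and polynomial space. Then its contraction can be computed deterministically in time $2^{O(N(\log\log N)^{5/2}/\sqrt{\log N})}$ and polynomial space.
\end{proposition}

\begin{proof}
Assume $N$ is large, and put $L=\lfloor(\log_2N)/100\rfloor$ and $K=2^L$.

\smallskip
\noindent\emph{Step 1: Labeling the vertices.}
Orient the edges, and give the vertices independent uniform labels in $\mathbb F_2^L$. The number of edges with a given ordered pair of labels has mean at most $N/K^2$. Its variance is at most $2N^{19/10}$, since edges with no common endpoint behave independently. By Chebyshev's inequality, the probability that some pair occurs more than $2N/K^2$ times is at most $2K^6N^{-1/10}<1$. We find a labeling in which no pair does so by exhaustive search, in time $2^{O(N^{9/10}\log N)}$.

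Add two new vertices with each label, whose functions are $1$ if all incident bits are $0$ and are $0$ otherwise. Add oriented edges between new vertices until every ordered pair of labels occurs exactly $\lceil 2N/K^2\rceil$ times. The contraction $Z$ is unchanged, and the number $S$ of edges now satisfies $2N\leq S\leq 3N$.

Introduce variables $x_e$ and $y_e$ for the tail and head of each edge $e$. Each variable belongs to a vertex and inherits its label, and each label is carried by $2S/K$ variables. We work in the commutative $\mathbb Q$-algebra generated by these variables with all their squares set to $0$. A squarefree monomial assigns a bit to each end of each edge. Let $\Phi$ be the linear functional that sends such a monomial to the product of the vertex functions at those bits. Then
\[Z=\Phi\Big(\prod_e(1+x_ey_e)\Big)=\Phi(\exp Q),\quad\text{where }Q=\sum_ex_ey_e.\]

\smallskip
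\noindent\emph{Step 2: Splitting $Q$.}
Partition the edges into $S/K$ classes so that, for some $a\in\mathbb F_2^L$ depending on the class, the edges of a class have the label pairs $(u,u+a)$ for $u\in\mathbb F_2^L$. Within one class, index the variables by their labels. Put $\widehat x(\xi)=\sum_u(-1)^{u\cdot\xi}x_u$ for $\xi\in\mathbb F_2^L$, and define $\widehat y(\xi)$ in the same way. For every $d\in\mathbb F_2^L$,
\begin{equation}\label{Eq:Fourier}
\sum_ux_uy_{u+d}=\frac1K\sum_\xi(-1)^{d\cdot\xi}\,\widehat x(\xi)\widehat y(\xi).
\end{equation}
The case $d=a$ is the contribution of the class to $Q$.

Let $\omega(\xi)$ be the number of coordinates $i$ with $a_i=\xi_i=1$. Write $|a|$ for the Hamming weight of $a$, and put $\rho=2\sqrt{L\ln L}$. By Hoeffding's inequality, $\omega(\xi)$ is within $\rho/2$ of $|a|/2$ for all but at most $2K/L^2$ vectors $\xi$. Choose a polynomial $f$ of degree at most $\rho$ with $f(m)=(-1)^m$ for all integers $m$ in this range. Then $f(\omega(\xi))$ is a polynomial of degree at most $\rho$ in the signs $(-1)^{\xi_i}$, so it is a linear combination of the characters $(-1)^{d\cdot\xi}$ with $|d|\leq\rho$. It equals $(-1)^{a\cdot\xi}$ for all but at most $2K/L^2$ vectors $\xi$. Applying \eqref{Eq:Fourier} and summing over the classes, we obtain
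\[Q=B+R.\]
Here $B$ is a quadratic form in which the two variables of each monomial have labels at Hamming distance at most $\rho$, and $R$ is a sum of at most $2S/L^2$ products of two linear forms.

\smallskip
\noindent\emph{Step 3: Removing $R$.}
Every linear form $\mu$ satisfies $\mu^{2S+1}=0$. By inverting a Vandermonde matrix, we can write each power of $\mu$ as a linear combination of $\exp(m\mu)$ for $0\leq m\leq 2S$. Hence $\exp(\mu\mu')$ is a linear combination of the $(2S+1)^2$ elements $\exp(m\mu+m'\mu')$. It follows that $\exp R$ is an explicit linear combination of at most $(2S+1)^{4S/L^2}=2^{O(N/\log N)}$ exponentials of linear forms. It remains to compute $\Phi(\exp(\mu+B))$ for a single linear form $\mu$.

\smallskip
\noindent\emph{Step 4: Interpolation.}
Put $h=\lceil\log_2L\rceil$, and choose $G=\lfloor L/h\rfloor$ disjoint groups of $h$ coordinates, numbered $1,\ldots,G$. A monomial of $B$ \emph{crosses} a group if its two labels differ somewhere in that group. Each monomial crosses at most $\rho$ groups. Form $B(\tau)$ by multiplying each monomial by $\prod_g(1-\tau/g)$, where $g$ runs over the groups it crosses. A nonzero product of quadratic monomials has at most $S$ factors, so
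\[F(\tau)=\Phi\big(\exp(\mu+B(\tau))\big)\]
is a polynomial of degree at most $\rho S$. We want $F(0)$. Put $J=\lfloor\rho S/G\rfloor$. Since $G(J+1)>\rho S$, we can recover $F$ in polynomial time from its residues modulo $(\tau-g)^{J+1}$ for $g\in[G]$.

Fix $g$, and write $B(\tau)=B'+B''$, where $B''$ contains the monomials that cross group $g$. Since $\tau-g$ divides $B''$, we may replace $\exp B''$ by $\sum_{i\leq J}(B'')^i/i!$. This is a linear combination of at most $\sum_{i\leq 2J}\binom{2S}{i}=2^{O(J\log(S/J))}$ squarefree monomials $z$. To find their coefficients, we use inclusion--exclusion: if $\psi$ is a homogeneous polynomial of degree $|I|$, then the coefficient in $\psi$ of the product of the variables in the set $I$ is
\begin{equation}\label{Eq:IE}
\sum_{I'\subseteq I}(-1)^{|I|-|I'|}\psi(\mathbf 1_{I'}).
\end{equation}
Each coefficient thus takes time $4^JN^{O(1)}$.

Now divide the vertices into $2^h$ parts according to the restrictions of their labels to group $g$. Every monomial of $\mu+B'$ uses variables from just one part. Therefore $\Phi(z\exp(\mu+B'))$ is a product of $2^h$ factors, one for each part. A part has $2S/2^h\leq 2S/L$ variables. We compute its factor by summing over all squarefree monomials in these variables, applying \eqref{Eq:IE} to the homogeneous components of the exponential. This takes time $2^{O(S/L+N^{9/10})}$.

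\smallskip
Since $J/S=\Theta((\log L)^{3/2}/\sqrt L)$, the dominant term in the exponent of the running time is $J\log(S/J)=O(N(\log L)^{5/2}/\sqrt L)$. The rational numbers that occur can be written over a common denominator using $N^{O(1)}$ digits. All the sums can be accumulated term by term, so the space is polynomial.
\end{proof}

For large $n$, Proposition~\ref{Prop:Direct} applies with $N=n$ to each network in \eqref{Eq:Formula} as it stands. It gives all the numbers $W_t(n,k,p)$ in time $2^{O(n(\log\log n)^{5/2}/\sqrt{\log n})}$ and polynomial space without the use of Theorem~\ref{Thm:Contraction}.

\section{Open Problems}\label{Sec:Open}

The strongest extension of Theorem~\ref{Thm:Defant} that one would hope for is the following, which is also recorded as open in \cite{Zhang}. We have not been able to settle it.

\begin{problem}
Decide whether $W_t(n)$ can be computed in time polynomial in $n$ for each fixed $t\geq 4$.
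\end{problem}

Every step of our algorithm except the contraction takes time $2^{O(n^{9/10}\log n)}$. The contraction step makes no use of the special form of the inequalities \eqref{Eq:Test}, which suggests an intermediate goal.

\begin{problem}
Decide whether there is a constant $\delta>0$ such that $W_1(n),\ldots,W_{n-1}(n)$ can all be computed in time $2^{O(n^{1-\delta})}$.
\end{problem}

A hardness result may be easier to prove for the refinement in Remark~\ref{Rem:DescentSet}, whose input has more room to encode an instance of another problem.

\begin{problem}
Decide whether there is a fixed $t$ for which it is $\#\mathsf P$-hard to count the $t$-stack-sortable permutations with a given length and descent set.
\end{problem}

\end{document}
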